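# Exact Self-Trapping by Negative Mass in Spin-Orbit Coupled Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A negative effective mass slows the expansion of a repulsive spin-orbit coupled condensate and makes it interfere with itself. This arrest is usually regarded as incomplete, because a bright packet in the negative-mass region resonates with two radiation modes. Here we prove that it can be complete. The full two-component Gross-Pitaevskii equation has exact, exponentially localised travelling solutions of arbitrarily small norm, with momenta arbitrarily close to any point of negative mass. They consist of at most four humps and emit no radiation. When both mass parameters are negative, they move against their momentum forever. We also prove a converse, which identifies the limiting velocities of low-density self-trapped packets with the closed range of negative-mass group velocities.

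---

A cloud of mutually repelling atoms expands when its trap is removed. Dispersion engineering can change this, since repulsion acts as attraction where the band curvature is negative. In an optical lattice the result is a bright soliton, protected from radiating by a band gap [1].

Raman spin-orbit coupling [2] provides negative curvature without a lattice. Khamehchi *et al.* observed that it inhibits the expansion of a Bose-Einstein condensate [3]. Colas, Laussy and Davis [4] traced this observation to the self-interference of a linear wave packet [5]. They distinguished the mass $m_1=k/E'(k)$, which sets the direction of motion, from the mass $m_2=1/E''(k)$, which sets the spreading. Their single-band simulations showed counter-propagating packets when both are negative. In that picture spreading is hindered but continues. Later studies extended it to lattices and spin-1 gases [6].

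Bright negative-mass solitons have also been obtained approximately, by multiscale expansion [7], by simulation [8], or by dropping the kinetic energy [9]. With the kinetic energy retained there is no spectral gap, and these solitons are expected to radiate slowly [9]. An exact one would have to be an *embedded* soliton [10]. In a closely related optical model, Champneys and Malomed found moving embedded solitons numerically and noted that they require two conditions to hold at once [11]. The idea of cancelling radiation between several humps is well established [12]. The existence theorems that we know of, however, concern a single radiation channel [12,13].

In this Letter we solve the two-channel problem for the spin-orbit coupled condensate. We prove that a negative $m_2$ can stop the spreading completely, and we determine the velocities at which this happens at low density.

We use units $\hbar=m=k_{\rm R}=1$, so that the recoil energy is $E_{\rm R}=1/2$. With $p=-i\partial_x$, the spinor obeys
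$$
i\partial_t\psi=H(p)\psi+N(\psi),\qquad H(k)=\frac{k^2}{2}+\Big(k+\frac\delta2\Big)\sigma_z+\frac\Omega2\sigma_x ,\tag{1}
$$
where $\Omega>0$ and
$$
N_\uparrow=(g_{\uparrow\uparrow}|\psi_\uparrow|^2+g_{\uparrow\downarrow}|\psi_\downarrow|^2)\psi_\uparrow,\qquad N_\downarrow=(g_{\uparrow\downarrow}|\psi_\uparrow|^2+g_{\downarrow\downarrow}|\psi_\downarrow|^2)\psi_\downarrow .
$$
The interactions are repulsive and otherwise arbitrary: $g_{\uparrow\uparrow},g_{\downarrow\downarrow}>0$ and $g_{\uparrow\downarrow}\ge0$. The bands are
$$
E_\pm(k)=\frac{k^2}{2}\pm\sqrt{(k+\delta/2)^2+\Omega^2/4},
$$
and we write $E=E_-$, with real unit eigenvector $\chi(k)$.

The mass $m_2$ is negative on an interval $(k_1,k_2)$ precisely when $\Omega<2=4E_{\rm R}$. The group velocities on this interval fill the window
$$
|v+\delta/2|<\big[1-(\Omega/2)^{2/3}\big]^{3/2}.\tag{2}
$$
We call a *soliton* any exact solution $\psi=e^{-i\mu t}\phi(x-vt)$ of Eq. (1) with $0\ne\phi\in H^1(\mathbb R;\mathbb C^2)$.

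**Theorem 1.** *Let $0<\Omega<2$ and $m_2(k)<0$. There is a sequence of exponentially localised solitons, with parameters $\kappa\to k$ and $\varepsilon\to0$, such that $v=E'(\kappa)+O(\varepsilon^2)$ and*
$$
\phi(x)=\alpha\varepsilon\, e^{i\kappa x}\Big[\chi(\kappa)\sum_{l=1}^{n}(-1)^l\operatorname{sech}\varepsilon(x-x_l)+o(1)\Big].\tag{3}
$$
*Here $n\in\{1,2,4\}$, $\alpha^2=|E''(\kappa)|/[\chi^TN(\chi)]$ and $\varepsilon(x_{l+1}-x_l)\to\infty$. The remainder tends to zero in $L^2\cap L^\infty$ as a function of $\varepsilon x$.*

For the converse, suppose that $E'(k)=v$ has a unique solution $k_-$, and put
$$
\gamma(v)=\inf_{k\ne k_-}\frac{E'(k)-v}{k-k_-}.
$$
For $\Omega>2$ we have $\gamma\ge1-2/\Omega$ at every velocity. For $\Omega<2$, $\gamma$ has a positive lower bound on the velocities at any fixed positive distance or more from the window (2).

**Theorem 2.** *There is $c_\Omega>0$, depending only on $\Omega$, such that every soliton with $\gamma(v)>0$ satisfies*
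$$
g_{\max}\,\sup_x|\phi(x)|^2\ \ge\ c_\Omega\,\gamma(v),\tag{4}
$$
*where $g_{\max}$ is the largest interaction constant.*

Together the theorems give a sharp statement. **For $\Omega<4E_{\rm R}$, the limiting velocities of solitons whose peak density tends to zero are exactly the closure of the window (2). For $\Omega>4E_{\rm R}$ there are no such solitons.** The proofs are in the Supplemental Material.

We now describe the mechanism. In the moving frame, a hump resonates with two plane waves, one on each side of $\kappa$. It emits them with exponentially small amplitudes $F_1$ and $F_2$. A second hump changes these to
$$
G_j=2F_j\sin\theta_j+o(|F|),\tag{5}
$$
where $\theta_j$ is the phase that wave $j$ accumulates over half the separation. We show that the velocity and width of the packet tune the two phases independently. If $F_1$ and $F_2$ are comparable, both waves can therefore be cancelled.

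The difficulty is that one amplitude, say $F_2$, may be far smaller than the error in Eq. (5). In that case we use the second hump to reduce the strong wave until it is as weak as the other. The pair then radiates comparably into both channels, and a second pair cancels both waves. This argument never needs the values of $F_1$ and $F_2$, which is why it covers all interaction constants and the whole negative-mass region.

Next we consider the regime in which both masses are negative. The window (2) contains velocities of both signs exactly when
$$
(\Omega/4E_{\rm R})^{2/3}+(|\delta|/4E_{\rm R})^{2/3}<1 .
$$
The same Raman configuration then supports solitons moving in either direction. Choosing $k$ with $m_1,m_2<0$ in Theorem 1 gives packets that move against their momentum without changing shape.

For the parameters $(\Omega,\delta)=(2.5,1.36)E_{\rm R}$ studied in Refs. [3,4], the window is $-0.48<v<-0.20$ in our sign convention. For the parameters $(1,0.7)E_{\rm R}$ proposed in Ref. [4] it is $-0.64<v<0.29$, and its part $v>0$ has $m_1<0$.

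The norm of the packet (3) is $\int|\phi|^2dx=2n\alpha^2\varepsilon\,[1+o(1)]$. Hence, for $\Omega<4E_{\rm R}$, no bound on the atom number can guarantee that a repulsive cloud disperses.

In conclusion, negative mass and destructive self-interference can trap a repulsive condensate permanently, with no lattice and no spectral gap. These are existence results within one-dimensional mean-field theory. We have not proved stability or decided which values of $n$ occur, and we do not claim that the experiment [3] prepared these finely tuned states.

---

# Supplemental Material

## I. Introduction

Section II reduces the soliton equation to four mode equations. Section III constructs a single hump and selects parameters at which its radiation varies slowly. Section IV describes the effect of doubling the number of humps. Section V proves Theorem 1, and Section VI proves Theorem 2. The positive constants $c,C$ may change from line to line and never depend on $\varepsilon$.

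We use two consequences of the two-constants theorem [14]. Each follows by applying it to $\ln|F|$ in one variable at a time, for a holomorphic vector function $F$ of two variables.

- **(T1)** Suppose $|F|\le1$ on a product of planar domains and $|F|\le e^{-h}$ on a real rectangle inside it. Then $|F|\le e^{-\vartheta h}$ on any given compact subset, where $\vartheta>0$ depends only on the geometry.
- **(T2)** Suppose $|F|\le e^{h}$ on a bidisc with real centre and $|F|\le1$ at its real points. Then $|F(z)|\le e^{Ch|\operatorname{Im}z|}$ on the bidisc of half the size.

We also use the planar crossing lemma. If a continuous function on a rectangle has strictly opposite signs on two opposite sides, its zero set contains a connected set joining the other two sides.

## II. Dispersion analysis and mode equations

Put $\xi=k+\delta/2$ and $\Delta=(\xi^2+\Omega^2/4)^{1/2}$. Then
$$
E'=k-\xi/\Delta,\qquad E''=1-\Omega^2/(4\Delta^3).
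$$
The inflection points have $\Delta=(\Omega/2)^{2/3}$, and evaluating $E'$ there gives Eq. (2).

A soliton solves
$$
\mathcal L(p)\phi=-N(\phi),\qquad \mathcal L(k)=H(k)-vk-\mu .\tag{S1}
$$
Let $\mathcal V=\frac12\phi^\dagger N(\phi)$. Differentiation shows that
$$
J=\operatorname{Re}\phi^\dagger(p+\sigma_z-v)\phi,\qquad T=\tfrac12|p\phi|^2-\phi^\dagger\mathcal L(0)\phi-\mathcal V\tag{S2}
$$
are independent of $x$. Both vanish for a solution that decays at $-\infty$.

**Parameters.** For $\kappa\in(k_1,k_2)$ and small $\varepsilon>0$, define $v$ and $\mu$ by
$$
E(\kappa\pm i\varepsilon)=\mu+v(\kappa\pm i\varepsilon).
$$
They are real and analytic in $(\kappa,\varepsilon^2)$. Set $f(k)=E(k)-vk-\mu$ and $\beta=-E''(\kappa)>0$.

At $\varepsilon=0$, the function $f$ has a double zero at its local maximum $\kappa$, and $f\to+\infty$ at both ends. It therefore has further zeros $q_j=\kappa+d_j$ with $d_1<0<d_2$. These exhaust the roots of the quartic $\det\mathcal L$, so they are simple and $d_jf'(q_j)>0$. For small $\varepsilon$ the four roots are $\kappa\mp i\varepsilon$, $q_1$ and $q_2$, and
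$$
f'(\kappa\mp i\varepsilon)=\pm i\varepsilon\beta\,[1+O(\varepsilon)].
$$

The roots sum to $4v$, so $d_1+d_2=-4\xi/\Delta$ at $\varepsilon=0$. The analytic function $r=d_1/d_2$ of $\kappa$ is thus nonconstant. Points $\kappa_0$ where $r=r_0$ is irrational and $\partial_\kappa r\ne0$ are therefore dense, and it suffices to prove Theorem 1 at such a point. We use the parameters
$$
z=(r,\nu),\qquad \nu=\ln\varepsilon,\qquad |r-r_0|\le\rho .
$$
Since $r_0$ is irrational, all sufficiently small $\rho$ have the following property.

- **(D)** There is $n_0$ such that, for every such $r$, any $n_0$ consecutive integer multiples of $\pi r$ come within $0.025$ of every point modulo $\pi$. The same holds for $\pi/r$.

**Mode equations.** Write $\phi=\sum_\lambda c_\lambda\chi(\lambda)$ and $p\phi=\sum_\lambda\lambda c_\lambda\chi(\lambda)$. The sums run over the four roots, and $\chi$ is continued analytically with $\chi^T\chi=1$. This change of variables is invertible because the roots are distinct.

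The residue of $\mathcal L^{-1}$ at $\lambda$ is $\chi\chi^T/f'(\lambda)$, and $\mathcal L^{-1}\sim2k^{-2}$ at infinity. Hence $\sum\chi\chi^T/f'=0$ and $\sum\lambda\chi\chi^T/f'=2I$. It follows that Eq. (S1) is equivalent to
$$
(p-\lambda)c_\lambda=-\chi(\lambda)^TN(\phi)/f'(\lambda).
$$

Now put $X=\varepsilon x$, $\eta=\sqrt\varepsilon$, $\omega_j=d_j/\varepsilon$, and
$$
c_{\kappa-i\varepsilon}=\alpha\varepsilon e^{i\kappa x}a,\qquad c_{\kappa+i\varepsilon}=\alpha\varepsilon e^{i\kappa x}b,\qquad c_{q_j}=\alpha\varepsilon\eta\Big(\frac{2\beta}{d_jf'(q_j)}\Big)^{1/2}e^{i\kappa x}w_j .
$$
With $Z=(a,b,w_1,w_2)$ and $U=a+b$, we have $\phi=\alpha\varepsilon e^{i\kappa x}[U\chi(\kappa)+O(\eta|Z|)]$ and
$$
\begin{aligned}
a'&=a-|U|^2U+\eta P_a,\\
b'&=-b+|U|^2U+\eta P_b,\\
w_j'&=i\omega_jw_j+\eta P_j .
\end{aligned}\tag{S3}
$$
The $P$'s are homogeneous cubic polynomials in $Z,\bar Z$, with coefficients analytic in $(r,\eta)$ near $(r_0,0)$. The system is invariant under constant phase factors. The symmetry $\phi(x)\mapsto\overline{\phi(-x)}$ makes it reversible under
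$$
R(a,b,w)=(\bar b,\bar a,\bar w).
$$

The quadratic parts of $J$ and $T$ are conserved by the linear flow, so they contain only the products $\overline{c_{\bar\lambda}}\,c_\lambda$. Using $\mathcal L(\lambda)\chi=0$ and $\chi^T\mathcal L'(\lambda)\chi=f'(\lambda)$, we find
$$
J=\sum_\lambda f'(\lambda)\overline{c_{\bar\lambda}}\,c_\lambda,\qquad T=\sum_\lambda\lambda f'(\lambda)\overline{c_{\bar\lambda}}\,c_\lambda-\mathcal V .
$$
For solutions decaying at $-\infty$, the identity $T-(\kappa+i\varepsilon)J=0$ therefore reads
$$
\varepsilon\,a\bar b=-\sum_j[1+O(\varepsilon)]\,w_j\bar w_j+O(\varepsilon|Z|^4).\tag{S4}
$$

When $X$ or $z$ is complex, we treat $\bar Z$ as an independent unknown obeying the analytically continued conjugate equations. Norms and estimates then include the barred components. Reversibility and Eq. (S4) remain valid.

## III. A single hump and its radiation

Without the $\eta$ terms, Eq. (S3) has the solution $\Phi_0$ given by $U=\operatorname{sech}X$, $a-b=U'$ and $w=0$. The first lemma uses the standard technique of continuation into a complex sector [15].

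**Lemma 1.** *For small $\rho$, and complex parameters with $|r-r_0|<2\rho$, $|\arg\varepsilon|<c$ and $|\varepsilon|<c$, Eq. (S3) has a solution $\Phi$ on $X\le0$ with*
$$
\Phi=\Phi_0+O(\eta e^{X}),\qquad w=O(\eta e^{3X}),\qquad a(0)=\bar b(0),\quad b(0)=\bar a(0).
$$
*It is holomorphic in $z$, and $F=[w(0)-\bar w(0)]/2i$ satisfies $|F|\le1$. For real parameters the bars are complex conjugates and $|F|\le Ce^{-c/\varepsilon}$.*

*Proof.* We work with holomorphic functions on the sector $|\arg(1-X)|<\pi/4$, with norm $\sup e^{-\operatorname{Re}X}|\cdot|$. The sector stays away from the poles of $\operatorname{sech}$.

We may assume that $\omega_j$ is within an angle $\pi/8$ of the real axis. We solve the $w_j$ equation by integrating from infinity along $X-se^{\pm i\pi/4}$, $s>0$, taking the sign of $\operatorname{Re}\omega_j$. For $\bar w_j$ we take the opposite sign. The kernel then has modulus at most $e^{-|\omega_j|s\sin(\pi/8)}$, which gives $w=O(\eta e^{3\operatorname{Re}X})$.

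Next we linearise the $(a,b)$ equations at $\Phi_0$. For the sum and the difference of the variations of $U$ and $\bar U$, we obtain the first-order forms of
$$
y''=(1-6\operatorname{sech}^2X)y,\qquad y''=(1-2\operatorname{sech}^2X)y .
$$
Their decaying solutions are $\operatorname{sech}X\tanh X$ and $\operatorname{sech}X$. Second solutions are
$$
\cosh X-3\operatorname{sech}X+3X\operatorname{sech}X\tanh X,\qquad \sinh X+X\operatorname{sech}X .
$$
Variation of constants from $-\infty$ maps a forcing $O(e^{3\operatorname{Re}X})$ to a solution of the same order. The conditions at $X=0$ fix a bounded multiple of each decaying solution, because $(\operatorname{sech}\cdot\tanh)'(0)=\operatorname{sech}0=1$.

For a correction $\Phi-\Phi_0$ of norm $\varrho$, the forcing is $O((|\eta|+\varrho^2)e^{3\operatorname{Re}X})$, with Lipschitz constant $O(|\eta|+\varrho)$. The resulting map is a contraction on a ball of radius $C|\eta|$. Its fixed point is holomorphic in $z$, and uniqueness gives the reality statement.

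For real parameters, consider $D(X)=\Phi(X)-R\Phi(-X)$ on $X=iy$, $0\le y\le1/2$. It solves a linear equation whose matrix is the linear part of Eq. (S3) plus a bounded matrix. For each $j$, one of the components $w_j,\bar w_j$ grows with $y$ at rate $|\omega_j|$, and the other decays. Collect the two growing components in $D_+$ and the other six in $D_-$. Then $|D_\pm(0)|=2|F|$ and
$$
\partial_y|D_+|\ge\frac c\varepsilon|D_+|-C|D|,\qquad \partial_y|D_-|\le C|D| .
$$
The inequality $|D_-|\le|D_+|$ persists, so $|D_+(i/2)|\ge|F|e^{c/\varepsilon}$. Since $D$ is bounded, the last claim follows. ∎

We have no asymptotic formula for $F$. The next lemma takes its place.

**Lemma 2.** *Suppose $F\neq0$ for all real parameters with $|r-r_0|\le\rho$ and $\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is small. Then this set contains a point $z_*$, at distance at least $c$ from its boundary, with the following properties. For $M=|F(z_*)|$ and $A=\ln(1/M)\ge c/\varepsilon_*$,*
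$$
0\le\partial_\nu\ln|F|(z_*)\le CA,\qquad |F(z)|\le2M\ \text{ for complex }|z-z_*|\le c/A .\tag{S5}
$$
*The constants may depend on $\rho$, but not on $\varepsilon_0$.*

*Proof.* By Lemma 1, $h=-\ln|F|$ tends to infinity as $\nu\to-\infty$. It therefore attains its minimum $h_0>0$, at a point with $\nu=\nu_1$, say. By (T1), we have $h\le h_0/\vartheta$ somewhere in the rectangle $|r-r_0|\le\rho/2$, $\nu_1-2\le\nu\le\nu_1-1$.

On the set $|r-r_0|\le\rho$, $\nu\le\nu_1$, let $z_*$ minimise
$$
h+\frac{2h_0}{\vartheta}Q,\qquad Q=\frac{(r-r_0)^2}{\rho^2}+\max(0,\nu-\nu_1+1)^2 .
$$
The minimum is at most $3h_0/(2\vartheta)$, so $Q(z_*)\le3/4$. Thus $z_*$ is a fixed distance from the boundary. Since $A\ge h_0$, stationarity in $\nu$ gives the first part of Eq. (S5).

The gradient of $Q$ is Lipschitz. For real $\zeta=z-z_*$ in a square of fixed size, minimality therefore gives
$$
h\ge A+\ell(\zeta)-CA(\zeta_1^2+\zeta_2^2),
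$$
where $\ell$ is linear with norm at most $CA$. The holomorphic function $F\exp[A+\ell(\zeta)-CA(\zeta_1^2+\zeta_2^2)]$ is bounded by $1$ on that square and by $e^{CA}$ on a fixed bidisc. By (T2), $|F|\le Me^{CA|\zeta|}$, which proves the second part. ∎

## IV. Doubling the number of humps

Continue $\Phi$ along the real axis. We call $X_0\ge0$ a *centre*, with phase $u$, if $|u|=1$ and $Z=u\Phi$ satisfies $a=\bar b$ at $X_0$. Its *defect* is $F^0=\operatorname{Im}w(X_0)\in\mathbb R^2$.

If the defect vanishes, then $RZ(X_0)=Z(X_0)$. The solution is then symmetric about $X_0$, decays exponentially at both ends, and gives a soliton. The point $X_0=0$ is a centre with $u=1$ and defect $F$.

**Lemma 3.** *Let $X_0$ be a centre with $|\Phi(X)|\le Ce^{-|X|}$ for $X\le X_0$. Suppose that*
$$
|F^0|\le2M_0,\qquad 0<M_0\le C\min(e^{-c/\varepsilon},\eta e^{-X_0}).
$$
*Put $s=X-2X_0$, $S=\ln(\eta/M_0)$ and $W_j=e^{-i\omega_j(X-X_0)}w_j$. For small $\varepsilon$, the solution $Z$ continues from $X_0$ to $s=S+2$ with $|Z|\le Ce^{-|s|}$. For $|s-S|\le2$,*
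$$
e^sb=2\bar u+O(\eta),\qquad W_j=2iF^0_j+O(\eta M_0),\qquad \varepsilon a\bar b=-4\sum_j(F_j^0)^2+O(\eta M_0^2).\tag{S6}
$$
*When $X_0=0$, the continuation and Eq. (S6) also hold for complex parameters with $|\operatorname{Im}\omega_j|\le0.05$. In that case $|\varepsilon|$ and $|\eta|$ are used in the bounds and in $S$.*

*Proof.* We split the interval at $s_0=\frac25\ln(1/M_0)$.

For $-X_0\le s\le s_0$, we compare $Z$ with its mirror image $\Psi(X)=RZ(2X_0-X)$. This is an exact solution with $|\Psi|\le Ce^{-|s|}$. The difference $D=Z-\Psi$ starts from $(0,0,2iF^0)$. While $|D|\le e^{-|s|}$, it obeys the linear part of Eq. (S3) with an error $O(e^{-2|s|}|D|)$. In the $w$ equations the error has an extra factor $\eta$.

Define
$$
\|D\|=e^{-s}|D_a|+|D_b|+\sum_j|e^{-i\omega_j(X-X_0)}D_j| .
$$
Then $|D|\le C\max(1,e^s)\|D\|$ and $\|D\|'\le Ce^{-|s|/2}\|D\|$. Gronwall's inequality gives $\|D\|\le CM_0$. Hence $|D|\le C\eta e^{-|s|}$ throughout this interval, which justifies the assumed bound. Integrating the $w$ equations gives
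$$
e^{-i\omega_j(X-X_0)}D_j=2iF_j^0+O(\eta M_0).
$$
At $s=s_0$, Lemma 1 gives $e^s\Psi_b=2\bar u+O(\eta)$ and $\Psi_w=O(\eta e^{-3s})$. The first two formulas of Eq. (S6) therefore hold at $s_0$.

For $s_0\le s\le S+2$, assume provisionally that $|Z|\le e^{-0.9s}$. Then
$$
(e^sb)'=O(e^{-1.7s}),\qquad W_j'=O(\eta e^{-2.65s}).
$$
Since $e^{-2.65s_0}=M_0^{1.06}$ and $M_0$ is exponentially small, the first two formulas persist. Equation (S4) gives the third with an additional error $O(\varepsilon e^{-3.6s})$, which is negligible for $|s-S|\le2$.

These formulas imply
$$
|b|\le Ce^{-s},\qquad |a|\le C(e^{s-2S}+e^{-2.6s})\le Ce^{-s},\qquad |w|\le CM_0e^{0.05s}\le Ce^{-0.95s}.
$$
This improves the provisional bound, which therefore holds up to $S+2$. For real parameters the factor $e^{0.05s}$ is absent. ∎

Now take real parameters and $M_0=|F^0|\ne0$. For $|s-S|\le2$, Eqs. (S3) and (S6) give
$$
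\ln|a/b|=2(s-S)+O(\eta),\qquad \partial_X\ln|a/b|=2+o(1).
$$
So $|a|=|b|$ at exactly one point of this interval, and there $a=-b\,[1+O(\eta)]$. Multiplying $Z$ by
$$
\tilde u=(|ab|/ab)^{1/2}=-iu+O(\eta)
$$
makes this point a new centre. Its distance $Y$ from $X_0$ and its defect are
$$
Y=X_0+\ln\frac{\eta}{|F^0|}+O(\eta),\qquad F_j^{\rm new}=2F_j^0\operatorname{Im}(ue^{i\omega_jY})+O(\eta|F^0|).\tag{S7}
$$
Both depend continuously on the parameters, because the zero of $\ln|a/b|$ is simple.

We apply Eq. (S7) twice. Starting from $X_0=0$ and $F\neq0$, we obtain a centre $X_1$ with phase $-i+O(\eta)$ and defect
$$
G_j=2F_j\sin\theta_j+O(\eta|F|),\qquad \theta_j=\omega_jX_1,\qquad X_1=\ln\frac{\eta}{|F|}+O(\eta).\tag{S8}
$$
If $G\ne0$, Lemma 3 applies again, because $|G|\le C|F|\le C\eta e^{-X_1}$. The next centre has defect
$$
\Gamma_j=-2G_j\cos(\omega_jY)+O(\eta|G|),\qquad Y=X_1+\ln\frac{\eta}{|G|}+O(\eta).\tag{S9}
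$$

A zero of $F$, $G$ or $\Gamma$ gives a soliton with one, two or four humps, respectively. It has the form (3) up to a constant phase. Indeed, $Z$ follows its mirror image to $O(\eta e^{-|s|})$ for $s\le s_0$, and is $O(e^{-s})$ from there to the next centre, with $s_0\to\infty$. The values of $\tilde u$ make the signs of successive humps alternate.

## V. Cancellation of both radiation channels

We now prove Theorem 1. It suffices to show, for every small $\rho$, that one of $F,G,\Gamma$ vanishes at points with $|r-r_0|\le\rho$ and arbitrarily small $\varepsilon$.

Suppose this is false. Apply Lemma 2 along a sequence $\varepsilon_0\to0$, and pass to a subsequence on which $F(z_*)/M$ tends to a unit vector $(e_1,e_2)$. All $o(1)$ terms below refer to this sequence and are uniform in the remaining variables. Put $L=A/\varepsilon_*$.

**The two phases are independent.** Since $A\ge c/\varepsilon_*$, we may reduce $c$ so that $|\operatorname{Im}\omega_j|\le0.05$ on the complex ball in Eq. (S5). Lemma 3 holds there with $X_0=0$ and $M_0=M$. By Cauchy's inequality, a $z$-derivative of any error term in Eq. (S6), at fixed $X$, costs at most a factor $CA$ on the half-size ball.

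Restrict to real $|z-z_*|\le\eta_*/A$. There
$$
F=F(z_*)+o(M),\qquad \nabla F=\nabla F(z_*)+o(MA),\qquad \nabla F=O(MA).
$$
We differentiate the equation $\ln|a/b|=0$ that defines $X_1$, using
$$
\ln|a/b|=\ln|\varepsilon a\bar b|-2\ln|e^Xb|+2X-\nu .
$$
This gives
$$
X_1=A+o(A),\qquad \partial_\nu X_1=-\partial_\nu\ln|F|(z_*)+o(A),\qquad \partial_rX_1=O(A).
$$
Since $\partial_\nu\omega_j=-\omega_j[1+o(1)]$, it follows that
$$
\partial_\nu\theta_j=-\omega_j\big[A+\partial_\nu\ln|F|(z_*)+o(A)\big].
$$
The sign condition in Eq. (S5) now yields $|\partial_\nu\theta_j|\ge cL$, while $|\nabla\theta_j|\le CL$.

For any fixed $K$, we can therefore eventually use $(r,\theta_1)$ as coordinates on
$$
|r-r_*|\le K/L,\qquad |\theta_1-\theta_1(z_*)|\le K .
$$
We have $r=\theta_1/\theta_2$ exactly, and $|\theta_j|$ is of order $L$. For $K$ large, this patch thus covers the square $|\theta_j-\theta_j(z_*)|\le2\pi$.

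By definition $G_j=\operatorname{Im}(\tilde uW_je^{i\theta_j})$, evaluated at $X_1$. The prefactor $\tilde uW_j$ equals $2F_j(z_*)+o(M)$. Its $z$-derivatives at fixed $X$ are $O(MA)$ by the Cauchy bounds, and its $X$-derivative is $o(M)$ by Eq. (S3). Its total gradient is therefore $O(MA)=o(ML)$. Consequently
$$
\frac{G_1}{2M}=e_1\sin\theta_1+o(1),\qquad \frac{G_2}{2M}=e_2\sin(\theta_1/r)+o(1),\tag{S10}
$$
and the $\theta_1$-derivatives of the errors at fixed $r$ are also $o(1)$.

**Two humps.** Suppose $e_1e_2\ne0$. In the $(\theta_1,\theta_2)$ plane, take a square of side $\pi$ within the patch, centred at a point of $\pi\mathbb Z^2$. Each $G_j$ has opposite signs on the corresponding pair of sides. The crossing lemma gives a zero of $G$, a contradiction.

**Balancing the channels.** It remains to treat $e_2=0$. The case $e_1=0$ is identical after exchanging the labels, which replaces $r$ by $1/r$.

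Choose a multiple of $\pi$ near $\theta_1(z_*)$. Within distance $1$ of it, Eq. (S10) gives
$$
|\partial_{\theta_1}G_1|\ge cM,\qquad |G_2|+|\partial_{\theta_1}G_2|=o(M).
$$
For each $r$, the function $G_1$ has one zero there. Let $B(r)=o(M)$ be the value of $G_2$ at that zero. It is continuous, and it is nonzero by our assumption.

For $|\sigma|\le1$, define $\theta_1(r,\sigma)$ by $G_1=\sigma B(r)$. This function is continuous, and it moves by only $O(|B|/M)$ as $\sigma$ varies. Hence
$$
G=B(r)\,\big(\sigma,\ 1+o(1)\big).\tag{S11}
$$
However small $B$ is, the ratio of the two radiation amplitudes is now a free parameter.

Put $\Theta=|\omega_2|Y$ and $\varpi=|\omega_2(z_*)|\to\infty$. Equation (S9) becomes
$$
-\frac{\Gamma_1}{2B}=\sigma\cos(r\Theta)+o(1),\qquad -\frac{\Gamma_2}{2B}=\cos\Theta+o(1),\tag{S12}
$$
where
$$
\Theta=|\theta_2|+|\omega_2|\big[\ln(\eta/|G|)+O(\eta)\big].
$$

As $\sigma$ varies, $\theta_2$ changes by $o(1)$, and $\omega_2$ changes by the relative amount $O(|B|/(ML))$. This relative change is still $o(1)$ after multiplication by $\ln(1/|B|)=A+\ln(M/|B|)$. Set $\Theta_*=\Theta(r_*,0)\ge cL$ and $\Lambda=(\Theta-\Theta_*)/\varpi$. Then Eq. (S11) gives
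$$
\Lambda(r,\sigma)=\Lambda(r,0)-\tfrac12\ln(1+\sigma^2)+o(1).\tag{S13}
$$
About $\Lambda(r,0)$ we use only that it is continuous and vanishes at $r_*$.

**Four humps.** Let $\tau=(r-r_*)\Theta_*$. The range $0\le\tau\le0.1$ lies in our patch if $K$ is large. Since $\varpi/\Theta_*\to0$, wherever $\Lambda$ is bounded we have
$$
r\Theta=r_*\Theta+\tau+o(1).
$$

Given $\Theta_0\in\pi/2+\pi\mathbb Z$, invert the cosine near $\Theta_0$ in Eq. (S12). This yields a continuous function $\zeta(r,\sigma)=o(1)$ such that $\Theta=\Theta_0+\zeta$ implies $\Gamma_2=0$. At such points, if $\Lambda$ is bounded,
$$
-\frac{\Gamma_1}{2B}=\sigma\cos(r_*\Theta_0+\tau)+o(1).\tag{S14}
$$
Because $\varpi\to\infty$, property (D) lets us choose $\Theta_0$ so that $(\Theta_0-\Theta_*)/\varpi$ lies in any fixed interval, while $r_*\Theta_0$ is within $0.025$ of any prescribed value modulo $\pi$. There are two cases.

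*(i) $|\Lambda(r,0)|\le0.05$ for all $0\le\tau\le0.1$.* Take the rectangle $0\le\tau\le0.1$, $\frac12\le\sigma\le1$. By Eq. (S13), $\Lambda>-0.17$ on $\sigma=\frac12$ and $\Lambda<-0.29$ on $\sigma=1$.

Choose $(\Theta_0-\Theta_*)/\varpi\in[-0.27,-0.19]$, with $r_*\Theta_0$ within $0.025$ of $\pi/2-0.05$ modulo $\pi$. Apply the crossing lemma to $\Theta-\Theta_0-\zeta$. It gives a connected set joining $\tau=0$ to $\tau=0.1$ on which $\Gamma_2=0$. By Eq. (S14), $\Gamma_1/B$ has opposite signs at its two ends.

*(ii) Otherwise, $\Lambda(r,0)$ first reaches $\pm0.05$ at some $\tau_1\in(0,0.1]$.* Take the rectangle $0\le\tau\le\tau_1$, $|\sigma|\le0.1$. On it $\Lambda$ is bounded, with $|\Lambda|<0.01$ on $\tau=0$ and $\pm\Lambda>0.04$ on $\tau=\tau_1$.

Choose $\pm(\Theta_0-\Theta_*)/\varpi\in[0.02,0.03]$, with $r_*\Theta_0$ within $0.025$ of $0$ modulo $\pi$. The crossing lemma gives a connected set joining $\sigma=-0.1$ to $\sigma=0.1$ on which $\Gamma_2=0$. The cosine in Eq. (S14) has a fixed sign and modulus above $0.9$. So $\Gamma_1/B$ again has opposite signs at the two ends.

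In both cases $\Gamma_1$ vanishes somewhere on the connected set, so $\Gamma=0$ there. This contradiction proves Theorem 1. ∎

## VI. Absence of low-density solitons outside the window

We first justify the bounds on $\gamma$ stated in the Letter. The quotient that defines $\gamma$ is the mean of $E''$ between $k_-$ and $k$, and $1-2/\Omega\le E''\le1$. This settles $\Omega>2$.

For $\Omega<2$ and $v$ outside the closed window, the quotient is positive and continuous in $(k,v)$. Since $\int(1-E'')\,dk=2$, it is at least $1/2$ for $|k-k_-|\ge4$. For $|k-k_-|\le4$ it tends uniformly to $1$ as $|v|\to\infty$. The lower bound follows by compactness.

We now prove Theorem 2 by a virial argument. In this section constants depend only on $\Omega$, and $\|\cdot\|$ is the $L^2$ norm.

A soliton lies in $H^2$ by Eq. (S1), so $J=T=0$. Integrating these identities, and pairing Eq. (S1) with $\phi$, gives
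$$
\langle\phi,\mathcal L'(p)\phi\rangle=0,\qquad \langle\phi,p\,\mathcal L'(p)\phi\rangle=-\int\mathcal V\,dx .
$$
Thus, for every real $k_c$,
$$
\langle\phi,(p-k_c)\mathcal L'(p)\phi\rangle+\int\mathcal V\,dx=0.\tag{S15}
$$

Let $f_\pm=E_\pm-vk-\mu$, with minima at $k_\pm$. We have $|k_\pm-v|\le1$, $|f_\pm'|\le|k-v|+1$ and $f_+''\ge1$. We claim that $k_c$ can be chosen so that, for both signs and all $k$,
$$
(k-k_c)f_\pm'(k)+Cf_\pm(k)^2\ge c\gamma\,(k-k_c)^2 .\tag{S16}
$$

If $f_+(k_+)\ge\Omega/2$, take $k_c=k_-$. For the lower band the claim follows from the definition of $\gamma$. For the upper band, $f_+\ge[\Omega+(k-k_+)^2]/2$, so $Cf_+^2$ dominates the other terms.

If $f_+(k_+)<\Omega/2$, take $k_c=k_+$. For the upper band the claim follows from convexity. For the lower band, $f_-\le f_-(k_+)<-\Omega/2$ on the interval between $k_-$ and $k_+$. Hence $f_-\le-\Omega/4$ within a distance $l=\min(1,\Omega/12)$ of that interval, and $Cf_-^2$ dominates there. At all other $k$,
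$$
(k-k_+)f_-'\ge\gamma(k-k_+)(k-k_-)\ge\frac{\gamma\,(k-k_+)^2}{1+2/l}.
$$
This proves Eq. (S16).

Let $\hat\phi_\pm$ and $\hat N_\pm$ be the band components of the Fourier transforms, so that $f_\pm\hat\phi_\pm=-\hat N_\pm$. In this basis, $\mathcal L'(k)$ has diagonal entries $f'_\pm$ and off-diagonal entries of modulus at most $1$. Since $f_+-f_-\ge\Omega$,
$$
\Omega\,|\hat\phi_+\hat\phi_-|\le|\hat N_+\hat\phi_-|+|\hat N_-\hat\phi_+|\le|\hat N||\hat\phi| .
$$
With $\Pi=\|(p-k_c)\phi\|$, Eqs. (S15) and (S16) therefore give
$$
\int\mathcal V\,dx+c\gamma\,\Pi^2\le C\|N\|^2+\frac2\Omega\,\Pi\,\|N\| .
$$
Young's inequality yields $\int\mathcal V\,dx\le C\gamma^{-1}\|N\|^2$. Finally,
$$
\|N\|^2\le2g_{\max}\sup|\phi|^2\int\mathcal V\,dx ,
$$
and $\int\mathcal V\,dx>0$. Dividing by this integral proves Eq. (4). ∎

## References

[1] B. Eiermann *et al.*, Phys. Rev. Lett. **92**, 230401 (2004).

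[2] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[3] M. A. Khamehchi *et al.*, Phys. Rev. Lett. **118**, 155301 (2017). For related theory, see C. Qu, L. P. Pitaevskii, and S. Stringari, New J. Phys. **19**, 085006 (2017).

[4] D. Colas, F. P. Laussy, and M. J. Davis, Phys. Rev. Lett. **121**, 055302 (2018), arXiv:1801.04779.

[5] D. Colas and F. P. Laussy, Phys. Rev. Lett. **116**, 026401 (2016).

[6] J. Su, H. Lyu, and Y. Zhang, arXiv:2203.05722; *Dispersion engineering in spin-orbit coupled spinor F = 1 condensates driven by negative masses*, arXiv:2304.08844.

[7] V. Achilleos, D. J. Frantzeskakis, P. G. Kevrekidis, P. Schmelcher, and J. Stockhofe, arXiv:1502.05574.

[8] J. Su, H. Lyu, Y. Chen, and Y. Zhang, Phys. Rev. A **104**, 043315 (2021).

[9] L. Salasnich and B. A. Malomed, arXiv:1306.3402; H. Sakaguchi and B. A. Malomed, arXiv:1712.09519.

[10] A. R. Champneys, B. A. Malomed, J. Yang, and D. J. Kaup, Physica D **152–153**, 340 (2001).

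[11] A. R. Champneys and B. A. Malomed, *Moving embedded solitons*, arXiv:physics/9911043. For solitons at rest, see A. R. Champneys, B. A. Malomed, and M. J. Friedman, arXiv:physics/9803013.

[12] A. Mielke, P. Holmes, and O. O'Reilly, J. Dyn. Diff. Equat. **4**, 95 (1992). For asymptotic constructions, see D. C. Calvo and T. R. Akylas, Physica D **101**, 270 (1997); J. Yang and T. R. Akylas, Stud. Appl. Math. **111**, 359 (2003).

[13] A. Tovbis and D. Pelinovsky, Nonlinearity **19**, 2277 (2006); I. Baldomá, M. Guardia, and D. E. Pelinovsky, arXiv:2412.01563. See also R. Barrio, V. Gelfreich, J. T. Lázaro, and J. R. Pacha, arXiv:2611.18102.

[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[15] E. Lombardi, *Oscillatory Integrals and Phenomena Beyond all Algebraic Orders* (Springer, 2000); V. Gelfreich and L. Lerman, arXiv:1409.3042.
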